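# A PATHWISE PROOF OF ASYMPTOTIC OPTIMALITY OF THRESHOLD CONTROL FOR THE CRISSCROSS NETWORK IN HEAVY TRAFFIC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budhiraja and Ghosh [*Ann. Appl. Probab.* **15** (2005) 1887–1935] proved that a scheduling policy with logarithmic thresholds is asymptotically optimal for the crisscross network in heavy traffic, with discounted linear holding cost. We give a short proof of their theorem, under the same assumptions and against the same class of competing controls. The excursion analysis of the original proof is replaced by one Chernoff bound and one deterministic estimate for the minimum of two processes. Only three qualitative properties of the policy are used. In particular, one of its two thresholds may be set to zero, which confirms a conjecture recorded in their paper.

## 1. Introduction.

A standard way to design controls for a heavily loaded queueing network, going back to Harrison [8], is to solve an approximating Brownian control problem (BCP) and imitate its solution. Proving that the resulting policy is asymptotically optimal is often much harder than finding it. A basic test case is the crisscross network of Harrison and Wein [10], which has two servers and a two-dimensional workload.

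We consider the parameter regime that Martins, Shreve and Soner [12] call *Case IIA*. They constructed nearly optimal policies by viscosity solution methods, and Kushner and Martins [11] studied the optimal costs by weak convergence methods. Budhiraja and Ghosh [5] then proved that an explicit threshold policy is asymptotically optimal. They built on the use of logarithmic safety stocks and large deviation estimates by Harrison [9] and Bell and Williams [3].

The difficulty in [5] lies in two estimates. One says that *Buffers* 1 and 3 are rarely long at the same time. The other says that *Server* 2 rarely idles while *Buffer* 2 is long. Their proofs use nested families of stopping times, the strong Markov property and, for the second estimate, sample path large deviations and a long case analysis. The corresponding estimates are also the most technical part of the later work of Budhiraja, Liu and Saha [6] on *Case IIB* with renewal inputs.

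We obtain both estimates from one observation. Write $Q_j$ for the queue lengths. For suitable levels $K$ and $H$, consider the pairs

$$(Q_2,\ K-Q_3)\qquad\text{and}\qquad(Q_1-H,\ Q_3-H).$$

While both members of a pair are positive, *Server* 1 works on one fixed class, and both members drift downward. Hence the minimum of each pair stays small. These two facts are the required estimates.

The rest of the proof also becomes shorter. An exact identity for the holding cost replaces the passage to the limit in discontinuous functions of the workload. The fluid limit needed for the lower bound is reused for the upper bound, and no separate uniform integrability theorem for the controlled workload is required.

Several ingredients are borrowed. The solution of the BCP and the plan of the lower bound are those of [5]; see also [3, 10]. Looking back to the last time a process was small is a classical way to prove state space collapse; see Reiman [13] and, for a control problem, Atar and Cohen [2]. Arguing deterministically on an event where the primitive processes behave regularly is familiar from discrete review policies [1, 9]. Our event is a two-sided form of the burstiness bounds of Cruz [7] and Yaron and Sidi [14]. The step we believe to be new is the reduction to the two minima above.

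Section 2 describes the network, and Section 3 the BCP and the policy. The main results, Theorems 4.1 and 4.2, are proved in Section 4 from two estimates established in Section 5. Two routine lemmas are proved in the Appendix. No result of [5] is assumed.

## 2. The crisscross network.

**2.1. Queueing network model.** The networks are indexed by $r\ge1$, which tends to infinity along a sequence. Jobs of Classes 1 and 2 arrive from outside and share *Server* 1. After service, a Class 1 job departs, while a Class 2 job becomes a Class 3 job. Class 3 jobs are processed by *Server* 2 and then depart. Class $j$ jobs wait in *Buffer* $j$, and all buffers are empty at time zero.

The arrival processes $A_1^r,A_2^r$ and the potential service processes $S_1^r,S_2^r,S_3^r$ are independent Poisson processes, with rates $\lambda_1^r,\lambda_2^r$ and $\mu_1^r,\mu_2^r,\mu_3^r$. Since each Class 2 arrival brings work for *Server* 2, it is convenient to write $A_3^r\doteq A_2^r$ and $\lambda_3^r\doteq\lambda_2^r$.

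**Assumption 2.1 (Heavy traffic).** For $j=1,2,3$, the rates $\lambda_j^r,\mu_j^r$ converge to limits $\lambda_j,\mu_j\in(0,\infty)$. With $\rho_j\doteq\lambda_j/\mu_j$,

$$\rho_1+\rho_2=\rho_3=1,\qquad b_j^r\doteq r\Big(\frac{\lambda_j^r}{\mu_j^r}-\rho_j\Big)\to b_j\in\mathbb R .$$

**2.2. Preliminaries.** The letter $B$ denotes a finite constant, which may change from line to line but does not depend on $r$, on time or on the control. The symbol $\Rightarrow$ denotes weak convergence in the Skorohod topology. Put

$$\hat A_j^r(t)\doteq\frac{A_j^r(r^2t)-\lambda_j^rr^2t}{r},\qquad \hat S_j^r(t)\doteq\frac{S_j^r(r^2t)-\mu_j^rr^2t}{r}.$$

We use three textbook facts. For the last two, see [4], Section 14.

- *Doob's inequality* gives $\mathbb E\sup_{s\le t}\hat A_j^r(s)^2\le4\lambda_j^rt$ and $\mathbb E\sup_{s\le t}\hat S_j^r(s)^2\le4\mu_j^rt$.
- *The functional central limit theorem* gives $(\hat A^r,\hat S^r)\Rightarrow(\tilde A,\tilde S)$. Here $\tilde A_1,\tilde A_2,\tilde S_1,\tilde S_2,\tilde S_3$ are independent driftless Brownian motions started at zero, with variance parameters $\lambda_1,\lambda_2,\mu_1,\mu_2,\mu_3$, and $\tilde A_3=\tilde A_2$.
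- *Random time change.* Suppose that $X^r\Rightarrow X$, where $X$ is a continuous vector process. Suppose also that continuous nondecreasing processes $\phi_j^r\ge0$ converge in probability, uniformly on compacts, to nonrandom functions $\phi_j$. Then $(X_j^r\circ\phi_j^r)_j\Rightarrow(X_j\circ\phi_j)_j$. No independence is needed.

For a right continuous function $z$ with left limits and $z(0)=0$, the Skorohod map is

$$\Gamma(z)(t)\doteq z(t)-\inf_{s\le t}z(s).$$

It is Lipschitz with constant 2 for the uniform norm on each interval $[0,t]$. We apply it to vectors coordinatewise. The following standard comparison is proved in the Appendix.

**Lemma 2.2.** *Let $w=z+y\ge0$, where $z$ is real valued and as above, and $y$ is nondecreasing with $y(0)=0$.*

(a) *We have $w\ge\Gamma(z)$.*

(b) *Let $\delta,t\ge0$. If $y$ is Lipschitz and $\dot y(s)=0$ for almost every $s\le t$ with $w(s)>\delta$, then $w\le\Gamma(z)+\delta$ on $[0,t]$.*

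**2.3. Scheduling control.** A control is a stochastic process $T^r=(T_1^r,T_2^r,T_3^r)$, where $T_j^r(t)$ is the time spent on Class $j$ during $[0,t]$. The queue lengths and idle times are

$$
\begin{aligned}
Q_i^r&=A_i^r-S_i^r\circ T_i^r\quad(i=1,2),&\qquad Q_3^r&=S_2^r\circ T_2^r-S_3^r\circ T_3^r,\\
I_1^r(t)&=t-T_1^r(t)-T_2^r(t),& I_2^r(t)&=t-T_3^r(t).
\end{aligned}\tag{2.1}
$$

The control is *admissible* if $Q^r\ge0$ and all components of $T^r$ and $I^r$ are continuous, nondecreasing and zero at time zero. These components are then Lipschitz with constant 1. As in [5], controls need not be adapted, so they may depend on the future.

Define the scaled processes

$$\bar T^r(t)\doteq r^{-2}T^r(r^2t),\qquad\hat Q^r(t)\doteq r^{-1}Q^r(r^2t),\qquad\hat I^r(t)\doteq r^{-1}I^r(r^2t).$$

The scaled workload is $\hat W^r\doteq M^r\hat Q^r$, where

$$M^rq\doteq\Big(\frac{q_1}{\mu_1^r}+\frac{q_2}{\mu_2^r},\ \frac{q_2+q_3}{\mu_3^r}\Big).$$

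Let $M$ be the same map with $\mu_j$ in place of $\mu_j^r$. If we set

$$U_j^r(t)\doteq\frac{\hat A_j^r(t)-\hat S_j^r(\bar T_j^r(t))}{\mu_j^r}+b_j^rt,\qquad j=1,2,3,\tag{2.2}$$

then (2.1) gives

$$\Big(\frac{\hat Q_1^r}{\mu_1^r},\ \frac{\hat Q_2^r}{\mu_2^r},\ \frac{\hat Q_2^r+\hat Q_3^r}{\mu_3^r}\Big)(t)=U^r(t)+r\big(\rho t-\bar T^r(t)\big).\tag{2.3}$$

Adding the first two coordinates and using $\rho_1+\rho_2=\rho_3=1$, we obtain

$$\hat W^r=Z^r+\hat I^r,\qquad\text{where } Z^r\doteq(U_1^r+U_2^r,\ U_3^r).\tag{2.4}$$

**2.4. The cost function.** Fix $\gamma>0$ and $h\in(0,\infty)^3$. The cost of an admissible control is

$$\hat J^r(T^r)\doteq\mathbb E\int_0^\infty e^{-\gamma t}\,h\cdot\hat Q^r(t)\,dt .$$

*Case IIA* is the following condition. It is in force throughout, together with Assumption 2.1.

**Assumption 2.3.** $\kappa\doteq h_1\mu_1-h_2\mu_2+h_3\mu_2>0$, $\ h_2\ge h_3$ and $h_2\mu_2\ge h_1\mu_1$.

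## 3. Brownian control problem.

The formal limits of $U^r$ and $Z^r$ are

$$\tilde U_j(t)\doteq\frac{\tilde A_j(t)-\tilde S_j(\rho_jt)}{\mu_j}+b_jt,\qquad\tilde Z\doteq(\tilde U_1+\tilde U_2,\ \tilde U_3).$$

The Brownian motion that drives the BCP in [5] is $\tilde X\doteq(\mu_1\tilde U_1,\ \mu_2\tilde U_2,\ \mu_3\tilde U_3-\mu_2\tilde U_2)$. It satisfies $M\tilde X=\tilde Z$.

**Definition 3.1 (BCP).** A measurable $\mathbb R^3$-valued process $\tilde Y$ is admissible if

$$\tilde Q\doteq\tilde X+(\mu_1\tilde Y_1,\ \mu_2\tilde Y_2,\ \mu_3\tilde Y_3-\mu_2\tilde Y_2)\ge0$$

and $\tilde I\doteq(\tilde Y_1+\tilde Y_2,\tilde Y_3)$ is nondecreasing with $\tilde I(0)=0$. The value $J^*$ is the infimum of $\mathbb E\int_0^\infty e^{-\gamma t}h\cdot\tilde Q(t)\,dt$ over admissible $\tilde Y$.

**3.1. Reduction to the workload.** Let $\hat h\doteq\max\{f_1,f_2\}$, where

$$f_1(w)\doteq\mu_2(h_2-h_3)w_1+h_3\mu_3w_2,\qquad f_2(w)\doteq h_1\mu_1w_1+\frac{\mu_3}{\mu_2}(h_2\mu_2-h_1\mu_1)w_2 .$$

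The function $\hat h$ is Lipschitz and positively homogeneous. By Assumption 2.3, it is nondecreasing in each coordinate. Expanding the definitions gives

$$h\cdot q=f_1(Mq)+\kappa q_1/\mu_1=f_2(Mq)+\kappa q_3/\mu_2,$$

and therefore

$$h\cdot q=\hat h(Mq)+\kappa\min\{q_1/\mu_1,\ q_3/\mu_2\}.\tag{3.1}$$

Put $\tilde W^*\doteq\Gamma(\tilde Z)$ and $\tilde I^*\doteq\tilde W^*-\tilde Z$. We claim that

$$J^*=\mathbb E\int_0^\infty e^{-\gamma t}\,\hat h(\tilde W^*(t))\,dt.\tag{3.2}$$

For admissible $\tilde Y$ we have $M\tilde Q=\tilde Z+\tilde I\ge0$. Lemma 2.2(a) gives $M\tilde Q\ge\tilde W^*$, so $h\cdot\tilde Q\ge\hat h(\tilde W^*)$ by (3.1). To attain this bound, set

$$\tilde Q_2^*\doteq\min\{\mu_2\tilde W_1^*,\mu_3\tilde W_2^*\},\qquad\tilde Q_1^*\doteq\mu_1(\tilde W_1^*-\tilde Q_2^*/\mu_2),\qquad\tilde Q_3^*\doteq\mu_3\tilde W_2^*-\tilde Q_2^* .$$

Then $\tilde Q^*\ge0$, $M\tilde Q^*=\tilde W^*$ and $\min\{\tilde Q_1^*,\tilde Q_3^*\}=0$. Solving the triangular system in Definition 3.1 gives a control with queue length $\tilde Q^*$. Its idleness process is $M\tilde Q^*-\tilde Z=\tilde I^*$, so it is admissible. By (3.1), $h\cdot\tilde Q^*=\hat h(\tilde W^*)$, which proves (3.2).

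**3.2. The policy.** Let $L^r\ge0$ and $C^r\ge L^r+2$ be integers, and put $\beta^r\doteq\mu_2^r/\mu_1^r$. The following preemptive-resume policy is that of [5], Definition 3.6.

**Definition 3.2 (Threshold policy).** *Server* 2 works exactly when $Q_3^r>0$. *Server* 1 works on Class 2 when $Q_2^r>0$ and one of the following holds:

$$Q_3^r-\beta^rQ_1^r<L^r\quad\text{and}\quad Q_3^r<C^r-1;\tag{3.3}$$

$$Q_3^r-\beta^rQ_1^r\ge L^r\quad\text{and}\quad\beta^rQ_1^r<C^r-L^r+2.\tag{3.4}$$

Otherwise it works on Class 1 if $Q_1^r>0$, and idles if $Q_1^r=0$.

Decisions change only at the jumps of $Q^r$, and an empty buffer is never served, so this rule defines an admissible control. We need only the following properties, which involve positive integers $K^r\le H^r$ and are required at almost every time.

- **(P1)** If $Q_1^r+Q_2^r>0$, then $\dot I_1^r=0$. If $Q_3^r>0$, then $\dot I_2^r=0$.
- **(P2)** If $Q_2^r>0$ and $Q_3^r<K^r$, then $\dot T_2^r=1$.
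- **(P3)** If $Q_1^r>H^r$ and $Q_3^r>H^r$, then $\dot T_1^r=1$.

The threshold policy has these properties with

$$K^r=C^r-1,\qquad H^r=\big\lceil(C^r+2)\max\{1,1/\beta^r\}\big\rceil.\tag{3.5}$$

For (P1), the only case to check is $Q_1^r=0<Q_2^r$. Then (3.3) holds if $Q_3^r<L^r$, and (3.4) holds otherwise. For (P2), suppose that $Q_3^r<C^r-1$ and (3.3) fails. Then $\beta^rQ_1^r\le Q_3^r-L^r<C^r-L^r+2$, so (3.4) holds. For (P3), the second inequalities in (3.3) and (3.4) both fail when $Q_1^r,Q_3^r>H^r$.

## 4. Proof of asymptotic optimality of the threshold policy.

Set $\bar\ell\doteq36/\min\{\rho_1,\rho_2\}$. The main results are the following.

**Theorem 4.1.** *Every sequence $\{T^r\}$ of admissible controls satisfies*

$$\liminf_{r\to\infty}\hat J^r(T^r)\ge J^*.$$

**Theorem 4.2.** *Let $\{T^r\}$ be admissible controls that satisfy* (P1)–(P3) *for large $r$, with*

$$\liminf_{r\to\infty}\frac{K^r}{\log r}>\bar\ell,\qquad\frac{H^r}{r}\to0.\tag{4.1}$$

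*Then, as $r\to\infty$,*

(a) $(\hat W^r,\hat I^r)\Rightarrow(\tilde W^*,\tilde I^*)$;

(b) $\hat J^r(T^r)\to J^*$.

*In particular,* (a) *and* (b) *hold for the policy of Definition 3.2 with $L^r=\lfloor\ell_0\log r\rfloor$ and $C^r=\lfloor c_0\log r\rfloor$, whenever $0\le\ell_0<c_0$ and $c_0>\bar\ell$.*

**Remark 4.3.** (a) Theorem 4.1 is Theorem 4.1 of [5]. Theorem 4.2 of [5] asserts (a) and (b) with $c_0=c\ell_0$, for some $c>1$ and all sufficiently large $\ell_0$. The statement above gives this for every $c>1$ and every $\ell_0\ge\bar\ell$. We have not optimized $\bar\ell$.

(b) The case $\ell_0=0$ is the referee's conjecture recorded after Definition 3.6 in [5].

(c) The theorem also covers a single-threshold rule of the kind proposed in [10]: both servers are nonidling, and *Server* 1 gives priority to Class 2 when $Q_3^r<K^r$ and to Class 1 otherwise. Here $H^r=K^r$.

*Outline of the proofs.* For any admissible control, define

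$$F^r\doteq\mathbb E\int_0^\infty e^{-\gamma t}\,\hat h\big(\Gamma(Z^r)(t)\big)\,dt .$$

Up to vanishing errors, every control costs at least $F^r$, and a control as in Theorem 4.2 costs at most $F^r$. Both theorems then follow from the next lemma, which is proved in the Appendix.

**Lemma 4.4.** *Let $\{T^r\}$ be any sequence of admissible controls.*

(a) *The sequence $\{F^r\}$ is bounded.*

(b) *If $\limsup_r\hat J^r(T^r)<\infty$, then $Z^r\Rightarrow\tilde Z$ and $F^r\to J^*$.*

To compare costs, let $\alpha_r\doteq\max_j\max\{\mu_j/\mu_j^r,\ \mu_j^r/\mu_j\}$. Then $\alpha_r\to1$, and $\alpha_r^{-1}\hat W^r\le M\hat Q^r\le\alpha_r\hat W^r$ coordinatewise. Since $\hat h$ is monotone and homogeneous, (3.1) yields

$$\alpha_r^{-1}\hat h(\hat W^r)\ \le\ h\cdot\hat Q^r\ \le\ \alpha_r\hat h(\hat W^r)+B\min\{\hat Q_1^r,\hat Q_3^r\}.\tag{4.2}$$

**Proof of Theorem 4.1.** We may assume that the lower limit is finite, and pass to a subsequence along which it is attained. By (2.4) and Lemma 2.2(a), $\hat W^r\ge\Gamma(Z^r)$. Hence (4.2) gives $\hat J^r(T^r)\ge\alpha_r^{-1}F^r$. The right side tends to $J^*$ by Lemma 4.4(b). $\square$

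For the upper bound, put $\varepsilon\doteq\frac12\min\{\rho_1,\rho_2\}$, so that $\varepsilon\le1/4$ and $\varepsilon\bar\ell=18$. Let $G^r(t)$ be the event that each of the five processes $N\in\{A_1^r,A_2^r,S_1^r,S_2^r,S_3^r\}$, with its rate denoted by $\nu$, satisfies

$$|N(v)-N(u)-\nu(v-u)|\le\varepsilon\nu(v-u)+\frac{K^r}{3}\qquad\text{for all }0\le u\le v\le r^2t.\tag{4.3}$$

Because (4.3) holds for all intervals at once, it can be applied to random intervals whose endpoints are not stopping times.

The next two results are proved in Section 5. Both assume the hypotheses of Theorem 4.2, and hold for all $t\ge0$ and $r\ge r_0$, where $r_0$ does not depend on $t$.

**Theorem 4.5.** *We have* $\ \mathbb P(G^r(t)^c)\le Br^4(1+t)^2e^{-\varepsilon K^r/3}$.

**Theorem 4.6.** *On $G^r(t)$, the following hold for every $s\le r^2t$:*

(i) *if $Q_3^r(s)=0$, then $Q_2^r(s)<K^r$;*

(ii) $\min\{Q_1^r(s),Q_3^r(s)\}<2H^r$.

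**Proof of Theorem 4.2.** Let $\delta_r\doteq K^r/(r\mu_3^r)$, which tends to zero because $K^r\le H^r$. Fix $t$ and work first on $G^r(t)$.

By (P1), $\hat I_1^r$ does not increase while $\hat W_1^r>0$. If $s\le t$ and $\hat W_2^r(s)>\delta_r$, then $Q_2^r+Q_3^r>K^r$ at time $r^2s$. *Buffer* 3 is then nonempty by Theorem 4.6(i), so *Server* 2 is working. Applying Lemma 2.2 to (2.4) therefore gives

$$0\le\hat W_i^r-\Gamma(Z_i^r)\le\delta_r\quad\text{on }[0,t],\qquad i=1,2.\tag{4.4}$$

Together with (4.2) and Theorem 4.6(ii), this shows that

$$h\cdot\hat Q^r(t)\le\alpha_r\,\hat h\big(\Gamma(Z^r)(t)\big)+BH^r/r\qquad\text{on }G^r(t).$$

On the complement we use $Q_1^r+Q_2^r+Q_3^r\le A_1^r+A_2^r$, which bounds the $L^2$ norm of $h\cdot\hat Q^r(t)$ by $Br(1+t)$. By the Cauchy–Schwarz inequality and Theorem 4.5,

$$\mathbb E\big[h\cdot\hat Q^r(t)\,\mathbf 1_{G^r(t)^c}\big]\le Br^3(1+t)^2e^{-\varepsilon K^r/6}.$$

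Combining the last two displays and integrating against $e^{-\gamma t}dt$, we find

$$\hat J^r(T^r)\le\alpha_rF^r+BH^r/r+Br^3e^{-\varepsilon K^r/6}.\tag{4.5}$$

The last two terms tend to zero by (4.1), since $\varepsilon\bar\ell/6=3$. Lemma 4.4(a) now shows that $\limsup_r\hat J^r(T^r)<\infty$. Lemma 4.4(b) therefore applies, and gives $Z^r\Rightarrow\tilde Z$ and $F^r\to J^*$. Part (b) follows from (4.5) and Theorem 4.1.

For part (a), Theorem 4.5 and (4.1) give $\mathbb P(G^r(t))\to1$ for each $t$. By (4.4), $\hat W^r-\Gamma(Z^r)\to0$ in probability, uniformly on compacts. Since $\Gamma$ is continuous and $\hat I^r=\hat W^r-Z^r$,

$$(\hat W^r,\hat I^r)\Rightarrow\big(\Gamma(\tilde Z),\ \Gamma(\tilde Z)-\tilde Z\big)=(\tilde W^*,\tilde I^*).$$

Finally, the stated logarithmic thresholds satisfy $C^r\ge L^r+2$ for large $r$, and the levels (3.5) satisfy (4.1). $\square$

## 5. Proofs of Theorems 4.5 and 4.6.

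By Assumption 2.1, the ratios $\lambda_1^r/\mu_1^r$, $\lambda_2^r/\mu_2^r$ and $\mu_3^r/\mu_2^r$ tend to $\rho_1$, $\rho_2$ and $\rho_2$, respectively. Each limit is at most $1-2\varepsilon$, which is less than $(1-\varepsilon)/(1+\varepsilon)$. We can thus choose $r_0$ so that, for $r\ge r_0$, properties (P1)–(P3) hold, $K^r\ge9$, and

$$(1+\varepsilon)\lambda_1^r\le(1-\varepsilon)\mu_1^r,\qquad(1+\varepsilon)\max\{\lambda_2^r,\mu_3^r\}\le(1-\varepsilon)\mu_2^r.\tag{5.1}$$

Fix such an $r$, and drop it from the notation for $K$, $H$ and the processes.

**Proof of Theorem 4.5.** It suffices to treat one process $N$. Write $N(\cdot)=\Pi(\nu\,\cdot)$, where $\Pi$ is a Poisson process of rate one, and put $x\doteq K/3-3\ge0$. For $\theta=\pm\varepsilon$ and $k\ge0$,

$$\mathbb Ee^{\theta(\Pi(k)-k)}=e^{k(e^\theta-1-\theta)}\le e^{\varepsilon^2k}.$$

By Markov's inequality, $\mathbb P(|\Pi(k)-k|>\varepsilon k+x)\le2e^{-\varepsilon x}$. A union bound shows that, outside an event of probability at most $2(\nu r^2t+2)^2e^{-\varepsilon x}$,

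$$|\Pi(n)-\Pi(m)-(n-m)|\le\varepsilon(n-m)+x$$

for all integers $0\le m\le n\le\nu r^2t+1$. For real $0\le u\le v\le\nu r^2t$, rounding the endpoints inward and outward then gives

$$(1-\varepsilon)(v-u-2)-x\ \le\ \Pi(v)-\Pi(u)\ \le\ (1+\varepsilon)(v-u+2)+x,$$

the lower bound being trivial when $v-u\le2$. Since $x+2(1+\varepsilon)\le K/3$, this implies (4.3). $\square$

**Proof of Theorem 4.6.** Fix a sample point in $G^r(t)$. Let $(V_1,V_2)$ be either of the pairs

$$(Q_2,\ K-Q_3),\qquad(Q_1-H,\ Q_3-H).$$

We claim that, if $V_1$ and $V_2$ are both positive throughout an interval $[u,v]\subset[0,r^2t]$, then

$$V_i(v)-V_i(u)\le2K/3,\qquad i=1,2.\tag{5.2}$$

We apply (4.3) to the arrival processes on $[u,v]$, and to $S_j$ on $[T_j(u),T_j(v)]$. The latter is a subinterval of $[0,r^2t]$ of length at most $v-u$.

For the first pair, (P2) gives $T_2(v)-T_2(u)=v-u$. So during $(u,v]$ at least

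$$(1-\varepsilon)\mu_2^r(v-u)-K/3$$

jobs move from *Buffer* 2 to *Buffer* 3. The number of arrivals to *Buffer* 2 and the number of departures from *Buffer* 3 are each at most

$$(1+\varepsilon)\max\{\lambda_2^r,\mu_3^r\}(v-u)+K/3.$$

By (5.1), $Q_2$ rises by at most $2K/3$ and $Q_3$ falls by at most $2K/3$.

For the second pair, (P3) gives $T_1(v)-T_1(u)=v-u$. Hence $T_2$ is constant on $[u,v]$, and $Q_3$ cannot rise. Moreover, by (4.3) and (5.1),

$$Q_1(v)-Q_1(u)\le\big[(1+\varepsilon)\lambda_1^r-(1-\varepsilon)\mu_1^r\big](v-u)+2K/3\le2K/3.$$

This establishes (5.2).

Now let $V\doteq\min\{V_1,V_2\}$. This is a right continuous, integer valued step function with jumps of size one, and $V(0)\le0$. Suppose that $V(s)>0$ for some $s\le r^2t$, and let $u$ be the last time in $[0,s]$ at which $V$ jumps from $0$ to $1$. Both $V_1$ and $V_2$ are positive on $[u,s]$, so (5.2) gives

$$V(s)\le V(u)+2K/3=1+2K/3<K.$$

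Thus $V<K$ throughout $[0,r^2t]$. For the first pair, at a time when $Q_3=0$, this says $\min\{Q_2,K\}<K$, which is (i). For the second pair it says $\min\{Q_1,Q_3\}<H+K\le2H$, which is (ii). $\square$

## APPENDIX: PROOFS OF LEMMAS 2.2 AND 4.4

**Proof of Lemma 2.2.** Fix $v\ge0$ and put $m\doteq-\inf_{s\le v}z(s)\ge0$. Then $w(v)-\Gamma(z)(v)=y(v)-m$.

(a) For $s\le v$ we have $y(v)\ge y(s)\ge-z(s)$. Hence $y(v)\ge m$.

(b) Suppose that $v\le t$ and $y(v)>m+\delta$. Let $u<v$ be the last time at which $y=m+\delta$. On $(u,v]$ we have $w>z+m+\delta\ge\delta$. So $y$ is constant on $[u,v]$, a contradiction. $\square$

**Proof of Lemma 4.4.** (a) Since $\bar T_j^r(s)\le s$, every control satisfies the pathwise bound

$$\sup_{s\le t}|\hat S_j^r(\bar T_j^r(s))|\le\sup_{s\le t}|\hat S_j^r(s)|.$$

Doob's inequality, (2.2) and the Lipschitz properties of $\Gamma$ and $\hat h$ therefore give

$$\mathbb E\sup_{s\le t}|U^r(s)|^2+\mathbb E\big[\hat h(\Gamma(Z^r)(t))^2\big]\le B(1+t)^2.\tag{A.1}$$

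It follows that $F^r\le B$.

(b) Fix $j$ and let $D^r(t)\doteq|\bar T_j^r(t)-\rho_jt|$. All holding costs are positive, so (2.3) gives $rD^r\le|U_j^r|+B\,h\cdot\hat Q^r$. By (A.1),

$$\mathbb E\int_0^\infty e^{-\gamma s}D^r(s)\,ds\le\frac{B\,(1+\hat J^r(T^r))}{r}\to0.$$

The function $D^r$ is Lipschitz with constant 1. If $\delta>0$ and $D^r(s)>2\delta$ for some $s\le t$, then $D^r>\delta$ on $[s,s+\delta]$, and the integral above is at least $\delta^2e^{-\gamma(t+\delta)}$. By Markov's inequality, $\sup_{s\le t}D^r(s)\to0$ in probability.

The functional central limit theorem and the random time change theorem, applied to (2.2), now give $U^r\Rightarrow\tilde U$, and hence $Z^r\Rightarrow\tilde Z$. For each $t$, it follows that $\hat h(\Gamma(Z^r)(t))$ converges in distribution to $\hat h(\tilde W^*(t))$. By (A.1), the expectations also converge, and they are bounded by $B(1+t)$. Dominated convergence in $t$ and (3.2) yield $F^r\to J^*$. $\square$
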